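\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Asymptotics of the extremal function\\ for cycles of length $\ell$ mod $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_k(\ell)$ be the supremum of the average degrees of graphs with no cycle of length $\ell$ mod $k$, and let $d_k(\ell)=2\ex(k,C_\ell)/k$. Sudakov and Verstra\"ete proved that these agree up to a constant factor, and conjectured that $c_k(\ell)\sim d_k(\ell)$ for each even $\ell$. We determine $c_k(\ell)$ up to a factor $1+o(1)$ as $k\to\infty$, uniformly for $3\le\ell<k$. For even $\ell$ the answer is a Tur\'an function in which the fractional matching number takes the place of the number of vertices. It follows that the conjecture is true for $\ell=4$, where $c_k(4)\sim k^{1/2}$, and false for $\ell=6$, where $c_k(6)\sim\frac43k^{1/3}$ for odd $k$. For large even $k$ we also obtain an exact formula for $c_k(4)$, which equals $q+1$ when $k=q^2+q-2$ and $q$ is a prime power.
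\end{abstract}

\section{Introduction}

Suppose that the residue class $\ell$ mod $k$ contains an even integer, and let $c_k(\ell)$ be the supremum of the average degrees of graphs having no cycle with length in this class. Bollob\'as~\cite{Bol} proved that $c_k(\ell)$ is finite, as Burr and Erd\H{o}s had conjectured, and Verstra\"ete~\cite{Ver} proved that $c_k(\ell)=O(k)$. Gao, Huo, Liu and Ma~\cite{GHLM} settled Thomassen's conjectures on the corresponding minimum degree problem. For odd $k$, Bai, Grzesik, Li and Prorok~\cite{BGLP} found the exact values for the residues $0$ and $2$.

For the other residues, the general result is due to Sudakov and Verstra\"ete~\cite{SV}. Writing $d_k(\ell)=2\ex(k,C_\ell)/k$, they proved
\[ d_k(\ell)\le c_k(\ell)\le 96\,d_k(\ell)\qquad(3\le\ell<k). \]
They conjectured that $c_k(\ell)\sim d_k(\ell)$ for fixed even $\ell$ as $k\to\infty$, and singled out the case $\ell=4$.\footnote{The definition of $d_k(\ell)$ in~\cite{SV} mentions bipartite graphs. Their abstract and their prediction $c_k(4)\sim k^{1/2}$ refer to all graphs, as does the restatement in~\cite{GLMX}, and we follow this reading. Our counterexample applies to both versions.} Recently Liu, Yu and Zeng~\cite{LYZ} combined this theorem with a new bound on Tur\'an numbers to get $c_k(\ell)=O(\max\{\ell,k^{4/\ell}\})$ for even $\ell$. Both estimates leave at least a constant factor undetermined.

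\subsection{Main Theorem}

Our purpose is to remove this factor. A {\em fractional matching} in a graph $H$ is a non-negative weighting of the edges in which the {\em load} of each vertex, meaning the total weight of the edges containing it, is at most one. Let $\nu^*(H)$ be the largest total weight of a fractional matching. Then $2\nu^*(H)\le|V(H)|$, and every cycle of $H$ has length at most $2\nu^*(H)$. Call $H$ {\em $k$-thin} if
\[ \nu^*(H)\le k/2,\qquad\mbox{or}\qquad k\mbox{ is odd, $H$ is bipartite and }\nu^*(H)\le k. \]
Let $d_k^*(\ell)$ be the supremum of the average degrees of $k$-thin $C_\ell$-free graphs. Every graph with $k$ vertices is $k$-thin, so $d_k^*(\ell)\ge d_k(\ell)$.

\begin{theorem}\label{main}
For every $\eps>0$ there is $k_0$ such that the following holds for $k\ge k_0$ and $3\le\ell<k$. If $\ell$ is even, then
\[ d_k^*(\ell)\le c_k(\ell)\le(1+\eps)\,d_k^*(\ell). \]
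If $\ell$ and $k$ are odd, then $k+\ell-2\le c_k(\ell)\le(1+\eps)(k+\ell)$.
\end{theorem}

The lower bounds are easy. If $\ell$ is even, a cycle of length $\ell$ mod $k$ in a $k$-thin graph must have length exactly $\ell$. Also, if $\ell'\in\{\ell,k+\ell\}$ is the least positive even integer in the class, the graphs $K_{\ell'/2-1,n}$ show that $c_k(\ell)\ge\ell'-2$. In the remaining case, $\ell$ odd and $k$ even, the class has no even member.

\subsection{Quantitative results}

Theorem~\ref{main} proves the conjecture of Sudakov and Verstra\"ete for $\ell=4$ and disproves it for $\ell=6$.

\begin{corollary}\label{cor}
The following hold as $k\to\infty$.
\begin{itemize}
\item[\rm(a)] $c_k(4)\sim k^{1/2}\sim d_k(4)$.
\item[\rm(b)] $c_k(6)\sim\frac43k^{1/3}$ for odd $k$, whereas $d_k(6)\le(2^{1/3}+o(1))k^{1/3}$.
\item[\rm(c)] $c_k(\ell)\sim\ell$ if $\ell<k$ is even and $\ell/\log k\to\infty$.
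\item[\rm(d)] $c_k(\ell)\le(4+o(1))d_k(\ell)$, uniformly for even $\ell$ with $4\le\ell<k$.
\end{itemize}
\end{corollary}

Note that $2^{1/3}<4/3$, and that (b) gives the asymptotic value of $c_k(6)$ for odd $k$ although that of $\ex(k,C_6)$ is unknown. The graphs giving the lower bound in (b), and a slightly better bound on $d_k(6)$, are due to F\"uredi, Naor and Verstra\"ete~\cite{FNV}. For $\ell=4$ and even $k$ we can remove the error term.

\begin{theorem}\label{exact}
For all sufficiently large even $k$,
\[ c_k(4)=\max_{2\le m\le k+3}\frac{2\ex(m,C_4)}{m-1}, \]
and an $n$-vertex graph with no cycle of length $4$ mod $k$ has at most $c_k(4)(n-1)/2$ edges. If moreover $k=q^2+q-2$ for a prime power $q$, then the maximum is attained at $m=k+3$, and $c_k(4)=q+1$.
\end{theorem}

Thus, for these values of $k$, connected graphs whose blocks are extremal $C_4$-free graphs of order $k+3$ have the maximum number of edges. This possibility was raised in the concluding remarks of~\cite{SV}.

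\subsection{Remarks on consecutive cycle lengths}

All of these results come from a theorem about arbitrary graphs. We write $d(G)$ for the average degree of $G$.

\begin{theorem}\label{consec}
For every $\eps>0$ there is $K$ such that every $n$-vertex graph $G$ with $d(G)\ge K$ has a subgraph $H$ with $d(H)\ge(1-\eps)d(G)$ for which
\begin{itemize}
\item[\rm(i)] $G$ has cycles of at least $2\nu^*(H)$ consecutive lengths, or
\item[\rm(ii)] $H$ is bipartite, and $G$ has cycles of at least $\nu^*(H)$ consecutive even lengths.
\end{itemize}
In either case the shortest of these cycles has length at most $K\log n$.
\end{theorem}

Cliques and complete bipartite graphs show that the constants in (i) and (ii) cannot be increased. Liu and Montgomery~\cite{LM} and Liu, Yu and Zeng~\cite{LYZ} found intervals of even cycle lengths with better control of the left endpoint, but without a sharp estimate for the length of the interval.

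The closest earlier result is the hyperstability theorem of Christoph, M\"uyesser and Wigderson~\cite{CMW}, which builds on work of Pokrovskiy~\cite{Pok}. It says that from an $n$-vertex graph with no cycle of length at least $t$ one can delete $o(tn)$ edges so that every component has a vertex cover of size at most $t$. This gives no information when the average degree is $o(t)$, which is our situation for fixed even $\ell$. In Theorem~\ref{consec} the loss is a small fraction of the average degree itself, and the hypothesis excludes only a long interval of cycle lengths.

The proof has two parts. The first replaces the breadth first search tree used in~\cite{BS,Ver,SV} by a sparse tree, which closes paths into cycles of controlled length at almost no cost in average degree. The second turns a large fractional matching with small weights into a long path.

\section{Preliminaries}

We write $|G|$ for the order of $G$. For $X,Y\subseteq V(G)$, let $N(X)$ be the union of the neighborhoods of the vertices of $X$, and let $e(X,Y)$ be the number of ordered pairs $(x,y)\in X\times Y$ with $xy\in E(G)$. The set $X$ may intersect both $N(X)$ and $Y$. Put $\vol(X)=\sum_{v\in X}\deg(v)$.

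A graph $G$ is {\em balanced} if no subgraph has larger average degree. In that case $e(G-U)\le d(G)(|G|-|U|)/2$, so every set $U$ meets at least $d(G)|U|/2$ edges. In particular the minimum degree is at least $d(G)/2$.

A {\em fractional cover} is a non-negative weighting $z$ of the vertices with $z_u+z_v\ge1$ for each edge $uv$. By linear programming duality, its least possible total weight is $\nu^*$. In a bipartite graph $\nu^*$ equals both the matching number and the vertex cover number. Giving each edge weight $1/|H|$ shows that $d(H)\le2\nu^*(H)$. A path in $H$ has at most $2\nu^*(H)+1$ vertices.

\bigskip

\noindent
{\bf Depth first search:} \quad This process divides the vertices into an unvisited set $U$, a stack which forms a path, and a finished set $S$. Initially every vertex is in $U$. If the top vertex of the stack has a neighbor in $U$, that neighbor is put on the stack, and otherwise the top vertex moves to $S$. An empty stack receives any vertex of $U$. There is never an edge from $S$ to $U$. Since $|U|-|S|$ drops by one at each step, $|S|=|U|$ at some time (see~\cite{BKS}). The next lemma is a simple version for paths of a result in~\cite{crux}.

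\begin{lemma}\label{small}
Let $0<\alpha<1$. If no path in $G$ has more than $t$ vertices, then $G$ has a subgraph with at most $3t/\alpha$ vertices and average degree at least $(1-\alpha)d(G)$.
\end{lemma}

\begin{proof}
We may assume that $G$ is balanced and $|G|>3t/\alpha$. Stop the search when $|S|=\lceil t/\alpha\rceil$. The set $S$ and the stack have at most $|S|+t\le3t/\alpha$ vertices together. They span every edge meeting $S$, and there are at least $d(G)|S|/2$ such edges. Finally, $|S|/(|S|+t)\ge1-\alpha$.
\end{proof}

\bigskip

\noindent
{\bf Sparse search trees:} \quad We grow a tree level by level, accepting a vertex only if the volume of its new neighbors is much larger than its degree. The tree then reaches almost everything near it while meeting very few edges. The {\em depth} of a vertex in a rooted tree is its distance in the tree from the root.

\begin{lemma}\label{tree}
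Let $0<\eta\le1/30$, and let $G$ be an $n$-vertex graph with $d(G)\ge2\eta^{-3}$. There are a rooted tree $T\subseteq G$, an integer $0\le h\le3\eta^{-1}\log n$ and a subgraph $H\subseteq G-V(T)$ with $d(H)\ge(1-27\eta)d(G)$ such that
\begin{itemize}
\item[\rm(a)] every vertex of $H$ has neighbors in $T$ at both depths $h$ and $h+1$, or
\item[\rm(b)] $H$ is bipartite, every vertex of one part has a neighbor in $T$ at depth $h$, and every vertex of the other part has a neighbor in $T$ at depth $h+1$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $G$ is balanced. Put $d=d(G)$, so that all degrees are at least $d/2\ge\eta^{-3}$. Pick a root $r$ and let $Y_0=S_0=\{r\}$. For $j\ge1$ let $Y_j=N(S_{j-1})$, and let $S_j$ be a maximal subset of $Y_j\setminus(S_0\cup\dots\cup S_{j-1})$ satisfying
\begin{equation}\label{eq:cheap}
\vol(S_j)\le\eta^2\vol(N(S_j)).
\end{equation}
The bound on the degrees shows that \eqref{eq:cheap} also holds for $j=0$. If $v\in Y_j\setminus(S_0\cup\dots\cup S_j)$, then maximality gives $\deg(v)>\eta^2\vol(N(v)\setminus Y_{j+1})$, and therefore
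\begin{equation}\label{eq:most}
|N(v)\setminus Y_{j+1}|\le\eta\deg(v).
\end{equation}

Let $i$ be the first index with $\vol(Y_{i+1})\le(1+\eta)\vol(Y_i)$, and put $y=\vol(Y_i)$. Then $i\ge1$ and $(1+\eta)^i\le y\le n^2$, so $h=i-1$ is in the required range. Form a tree $T$ on $S_0\cup\dots\cup S_i$ by joining each vertex of $S_j$, for $1\le j\le i$, to a neighbor in $S_{j-1}$. By \eqref{eq:cheap} and the choice of $i$,
\[ \vol(V(T))\le\eta^2\sum_{j=1}^{i+1}\vol(Y_j)\le\eta(1+\eta)^2y\le2\eta y. \]

Let $P=Y_i\setminus V(T)$ and $Q=Y_{i+1}\setminus V(T)$. Every vertex of $P$ has a neighbor at depth $h$, and every vertex of $Q$ has a neighbor at depth $h+1$. We have $(1-2\eta)y\le\vol(P)\le y$ and $\vol(Q)\le(1+\eta)y$. Taking complements in $V(G)$ and using \eqref{eq:most},
\begin{align*}
e(P,\overline Q)&\le\eta\vol(P)+\vol(V(T))\le3\eta y,\\
e(Q,\overline P)&=\vol(Q)-\vol(P)+e(P,\overline Q)\le6\eta y.
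\end{align*}
Let $m$ be the number of edges meeting $P\cup Q$. Then $m\ge\vol(P)/2\ge y/3$ and $m\ge d|P\cup Q|/2$. Discard the at most $9\eta y\le27\eta m$ edges counted above. For each remaining edge $uv$, in either order, $u\in P$ if and only if $v\in Q$. So the edge lies inside $P\cap Q$ or joins $P\setminus Q$ to $Q\setminus P$. These two kinds of edges form two graphs whose vertex sets partition $P\cup Q$, and one of them has average degree at least $(1-27\eta)d$. The first satisfies (a) and the second satisfies (b).
\end{proof}

\bigskip

\noindent
{\bf Long paths and fractional matchings:} \quad Our aim here is the following lemma.

\begin{lemma}\label{path}
For every $\eps>0$ there is $d_0$ such that if $d(G)\ge d_0$ and no path in $G$ has more than $t$ vertices, then $G$ has a subgraph $H$ with $d(H)\ge(1-\eps)d(G)$ and $\nu^*(H)\le t/2$.
\end{lemma}

We pass to a well-connected subgraph by an extremal choice in the spirit of Koml\'os and Szemer\'edi~\cite{KS}. We then build short paths from matchings between random layers, and join them through a random set. This scheme was used for nearly regular expanders by Letzter, Methuku and Sudakov~\cite{LMS}. Our graphs may be very irregular, so the layers are sampled according to a fractional matching. We need two auxiliary lemmas.

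\begin{lemma}\label{forest}
For every $0<\alpha<1$ and integer $L\ge2$ there is $D$ with the following property. Suppose that an $n$-vertex graph $F$ has a fractional matching of total weight $\mu$ with all weights at most $1/D$. Let $R$ contain each vertex independently with probability $\alpha$, and let $s$ be the maximum number of disjoint $L$-vertex paths in $F-R$. Then $\mathbb E(sL)\ge2(1-\alpha)\mu-3\alpha^2n$.
\end{lemma}

\begin{proof}
While some vertex has load strictly between $0$ and $\alpha^2$, give all its edges weight zero. This happens at most once per vertex. We obtain a fractional matching $x$ of total weight $\mu'\ge\mu-\alpha^2n$ whose loads $y_v$ lie in $\{0\}\cup[\alpha^2,1]$. Put $q=(1-\alpha)/L$ and $\sigma=\alpha^2/(4L)$, and choose $D$ with $1/(Dq\alpha^4)\le\sigma^2$.

Independently place each vertex $v$ in $R$ with probability $\alpha$, in each one of the disjoint sets $V_1,\dots,V_L$ with probability $qy_v$, and otherwise nowhere. Fix $i<L$. Give each edge $uv$ between $V_i$ and $V_{i+1}$ the new weight $x_{uv}/(qy_uy_v)\le\sigma^2$, and let $Z_u$ be the resulting load of $u$. Conditionally on $u\in V_i$, or on $u\in V_{i+1}$, the load $Z_u$ is a sum of independent variables with values in $[0,\sigma^2]$ and has mean $\sum_vx_{uv}/y_u=1$. Its variance is therefore at most $\sigma^2$. Hence
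\[ \Delta_i=\sum_{u\in V_i\cup V_{i+1}}|Z_u-1|\qquad\mbox{satisfies}\qquad\mathbb E\Delta_i\le2\sigma n/L. \]
The new weights sum to at least $|V_i|-\Delta_i$, and we can bring all loads down to at most one by removing weight at most $\Delta_i$. As the graph between the two layers is bipartite, it has a matching missing at most $2\Delta_i$ vertices of $V_i$.

Following these matchings from $V_1$ gives $s\ge|V_1|-2\sum_i\Delta_i$. Since $\mathbb E|V_1|=2q\mu'$, we get $\mathbb E(sL)\ge2(1-\alpha)\mu'-4\sigma Ln\ge2(1-\alpha)\mu-3\alpha^2n$.
\end{proof}

\begin{lemma}\label{link}
For all $\alpha,\gamma,\eta\in(0,1/3)$ there are $m,\theta>0$ such that the following holds when $n$ and $d$ are large enough. Let $F$ be an $n$-vertex graph such that every partition $V(F)=X\cup W\cup Y$ satisfies
\begin{equation}\label{eq:sep}
|W|+2e(X,Y)/d\ge\gamma|X||Y|/n.
\end{equation}
Let $R$ contain each vertex independently with probability $\alpha$. With probability at least $1-\eta$, every two disjoint subsets of $V(F)\setminus R$ of size at least $\eta n$ are joined by more than $\theta n$ paths whose interiors are pairwise disjoint subsets of $R$ of size at most $m$.
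\end{lemma}

\begin{proof}
Put $\rho=\gamma\eta/16$, $\zeta=\gamma\rho^2/4$, $m=2/\zeta$ and $\theta=\alpha^m\zeta/4$. Choose $0<\delta<1/2$ with $(e/\delta)^{2\delta}\le e^{\theta/8}$. Call a set $S$ a {\em seed} if $|S|\le\delta n$ and $|N(S)|\ge\rho n$.

First, every set $X$ of size $\lceil\eta n\rceil$ contains a seed. Take a maximal $S\subseteq X$ with $|S|\le\delta|N(S)|$, and put $W=N(S)$. Every vertex of $X$ has at most $1/\delta$ neighbors outside $W$. If $|W|<\rho n$, then $|X\setminus W|\ge\eta n/2$, and at least $n/4$ vertices lie outside $X\cup W$. Now \eqref{eq:sep} gives $\rho n+2n/(\delta d)\ge\gamma\eta n/8=2\rho n$, which is false for large $d$. So $S$ is a seed.

Second, for any seeds $S$ and $S'$ there are at least $\zeta n$ disjoint paths from $N(S)$ to $N(S')$, where a single vertex counts as a path. Otherwise Menger's theorem gives a partition $X\cup W\cup Y$ with $|W|<\zeta n\le\rho n/2$, $N(S)\subseteq X\cup W$, $N(S')\subseteq Y\cup W$ and $e(X,Y)=0$. Then $|X|,|Y|\ge\rho n/2$, contrary to \eqref{eq:sep}.

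At most $n/m=\zeta n/2$ of these paths have more than $m$ vertices. The others lie in $R$ independently, each with probability at least $\alpha^m$. By Chernoff's inequality, more than $\theta n$ of them lie in $R$, except with probability at most $e^{-\theta n/4}$. There are at most $(e/\delta)^{2\delta n}\le e^{\theta n/8}$ pairs of seeds, so with probability at least $1-\eta$ this holds for every pair. Given two sets as in the statement, choose a seed in each, and extend the paths by one edge at both ends.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{path}]
Let $\alpha$ be small in terms of $\eps$, with $1/\alpha$ an integer. Take $m,\theta$ from Lemma~\ref{link} with $\gamma=\alpha^2/2$ and $\eta=\alpha^3$. Let $L\ge m/\theta$ be a multiple of $1/\alpha$, and take $D$ from Lemma~\ref{forest}. We may assume that $G$ is balanced and that $d=d(G)$ is large in terms of these constants. The minimum degree gives $t\ge d/2$.

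{\em A well-connected subgraph.} Put $n_0=3t/\alpha$. Among non-empty subgraphs with at most $n_0$ vertices, choose $F$ maximizing $d(F)-\alpha d|F|/n_0$, and put $n=|F|$. By Lemma~\ref{small}, $(1-2\alpha)d\le d(F)\le d$. If $n\le t$ we take $H=F$, so assume $t<n\le n_0$. Every $U\subseteq V(F)$ satisfies
\[ 2e(F[U])\le|U|\bigl(d(F)-\alpha d(n-|U|)/n_0\bigr). \]
Given a partition $V(F)=X\cup W\cup Y$, apply this to $X\cup W$ and $Y\cup W$ to get
\[ n\,d(F)\le(n+|W|)\,d(F)-2\alpha d|X||Y|/n_0+2e(X,Y). \]
Since $d(F)\le d$ and $n_0<3n/\alpha$, this implies \eqref{eq:sep}.

{\em Fractional matchings with small weights.} Let $\mu$ be the largest total weight of a fractional matching in $F$ with all weights at most $1/D$. We claim that
\begin{equation}\label{eq:mu}
\mu\le(1+O(\alpha))\,t/2,
\end{equation}
with an absolute implied constant. In Lemma~\ref{forest} we always have $sL\le n$, so the outcomes in which the conclusion of Lemma~\ref{link} fails contribute at most $\alpha^3n$ to the expectation. We can therefore fix $R$ satisfying that conclusion, together with $s$ disjoint $L$-vertex paths in $F-R$, such that $sL\ge2(1-\alpha)\mu-4\alpha^2n$. Call these paths {\em pieces}. The {\em head} and {\em tail} of a piece are its first and last $\alpha L$ vertices.

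Run depth first search on the pieces with the following rule. An unvisited piece may be put on top of the current one if some path runs from the tail of the current piece to the head of the new piece, with interior consisting of at most $m$ unused vertices of $R$. These vertices count as used from then on. At most $ms\le mn/L\le\theta n$ vertices are ever used.

Stop when there are equally many finished and unvisited pieces, say $j$ of each. The sets of unused vertices and unvisited pieces only shrink, so no path of the permitted kind joins a finished tail to an unvisited head. The property of $R$ forces $j\alpha L<\alpha^3n$. The pieces on the stack and their connections contain a path through all vertices of these pieces outside the heads and tails. Thus
\[ t\ge(1-2\alpha)(s-2j)L\ge(1-2\alpha)\bigl(2(1-\alpha)\mu-6\alpha^2n\bigr). \]
As $\alpha^2n\le3\alpha t$, this proves \eqref{eq:mu}.

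{\em A fractional cover.} By linear programming duality there are non-negative numbers $z_v$ and $w_e$ such that $z_u+z_v+w_{uv}\ge1$ for all edges $uv$ of $F$, and $\sum_vz_v+D^{-1}\sum_ew_e=\mu$. Delete the edges with $w_e>\alpha$, of which there are at most $Dn/\alpha$. The resulting graph $F'$ has $d(F')\ge(1-3\alpha)d$. The weights $\min\{1,z_v/(1-\alpha)\}$ form a fractional cover of $F'$. By \eqref{eq:mu} their sum is at most $(1+C\alpha)t/2$ for an absolute constant $C\ge1$.

Finally, let $H$ be the subgraph of $F'$ obtained by keeping each vertex independently with probability $p=1-2C\alpha$. The total weight of its vertices has mean at most $(1-\alpha)t/2$ and variance at most $t$. So $\nu^*(H)>t/2$ with probability at most $4/(\alpha^2t)$. On the other hand, $2e(H)-(p-\alpha)d(F')|H|$ is at most $2e(F')$ and has mean $2\alpha p\,e(F')$, so it is positive with probability at least $\alpha p$. Since $t$ is large, some outcome has $\nu^*(H)\le t/2$ and $d(H)>(p-\alpha)(1-3\alpha)d\ge(1-\eps)d$.
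\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{consec}}

\begin{proof}[Proof of Theorem~\ref{consec}]
Assume $\eps<1$, put $\eta=\eps/108$, and let $K$ be large. Apply Lemma~\ref{tree} to $G$ to obtain $T_1,h_1,H_1$, and then to $H_1$ to obtain $T_2,h_2,H_2$. The graphs $T_1,T_2,H_2$ are vertex-disjoint, and $d(H_2)\ge(1-\eps/2)d(G)$. Let $v_1v_2\dots v_t$ be a longest path in $H_2$. Lemma~\ref{path} gives $H\subseteq H_2$ with $d(H)\ge(1-\eps)d(G)$ and $\nu^*(H)\le t/2$.

Let $r$ be the root of $T_2$. Both $r$ and $v_1$ lie in $H_1$. Using their edges to $T_1$ provided by Lemma~\ref{tree}, join them by a path $P$ with non-empty interior in $T_1$ and length $p\le2h_1+4$. If $v_j$ is adjacent in $H_1$ to a vertex at depth $h$ in $T_2$, then $P$, the path $v_1\dots v_j$, this edge and the path in $T_2$ back to $r$ form a cycle of length $p+j+h$.

If $H_2$ satisfies (a), we take $h=h_2$ and $j=1,\dots,t$, and obtain (i). If $H_2$ satisfies (b), then $H$ is bipartite, and one value $h\in\{h_2,h_2+1\}$ works for every odd $j$. This gives at least $t/2$ cycle lengths in arithmetic progression with difference two. To obtain (ii) we must make them even.

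If $H_1$ satisfies (a), then $v_1$ can be attached to $T_1$ at either of two consecutive depths, so we can choose the parity of $p$. If $H_1$ satisfies (b), then $T_1$, $H_1$ and the edges between them provided by (b) form a bipartite graph. This graph contains all our cycles, so they are even. In every case the shortest cycle has length at most $2h_1+h_2+6\le K\log n$.
\end{proof}

Any $k$ consecutive integers represent every residue mod $k$. So do $k$ consecutive even integers when $k$ is odd, while $k/2$ consecutive even integers represent every even residue when $k$ is even. Theorem~\ref{consec} therefore has the following consequence.

\begin{lemma}\label{thin}
Let $\eps$ and $K$ be as in Theorem~\ref{consec}, and suppose that the class $\ell$ mod $k$ contains an even integer. If $d(G)\ge K$ and $G$ has no cycle of length $\ell$ mod $k$, then $G$ has a $k$-thin subgraph $H$ with $d(H)\ge(1-\eps)d(G)$. \qed
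\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
The lower bounds were proved in the introduction. Fix $0<\eps<1$, and let $G$ have no cycle of length $\ell$ mod $k$.

If $\ell$ is even, Lemma~\ref{thin} gives $d(G)\le\max\{K,d_k^*(\ell)/(1-\eps)\}$. We may take $K$ to be an integer, and then $d_k^*(\ell)\ge K$ for all $\ell<k$ once $k$ is large. Indeed, for $\ell>K+1$ use a clique of order $K+1$, and otherwise use a fixed graph with average degree at least $K$ and girth greater than $K+1$. As $\eps$ is arbitrary, this proves the first assertion.

Now let $\ell'$ be the least positive even integer in the class, with $\ell$ of either parity. We show that for large $k$,
\begin{equation}\label{eq:long}
\ell'\ge K\log(9k/\eps)\quad\Longrightarrow\quad c_k(\ell)\le(1-\eps)^{-3}\ell'.
\end{equation}
Suppose $d(G)>(1-\eps)^{-3}\ell'$. The subgraph given by Lemma~\ref{thin} has no path with more than $3k$ vertices. By Lemma~\ref{small} it contains a graph $G'$ with $|G'|\le9k/\eps$ and $d(G')\ge(1-\eps)^2d(G)\ge K$. Theorem~\ref{consec} applied to $G'$ gives a graph $H'$ with $2\nu^*(H')\ge d(H')\ge\ell'$. The corresponding cycle lengths start at or below $K\log(9k/\eps)$ and end at or above $2\nu^*(H')$, so they include $\ell'$. This contradiction proves \eqref{eq:long}. For odd $\ell$ and $k$ we have $\ell'=k+\ell$, and the second assertion follows.
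\end{proof}

\section{Proof of Corollary \ref{cor}}

The {\em double cover} of $H$ is the bipartite graph on two copies of $V(H)$ in which $u$ in one copy is joined to $v$ in the other whenever $uv\in E(H)$. It has average degree $d(H)$. Copying a fractional cover to both sides shows that it has a vertex cover of size at most $2\nu^*(H)$.

\begin{lemma}\label{cover}
Let $H$ be a $k$-thin graph and let $\beta,E\ge0$. If $e(X,Y)\le\beta(|X|^2/k+|Y|)+E$ for all $X,Y\subseteq V(H)$, then $d(H)\le2\beta+4E/|H|$.
\end{lemma}

\begin{proof}
Let $F$ be the double cover of $H$ if $\nu^*(H)\le k/2$, and let $F=H$ otherwise. Then $F$ is bipartite, with parts $V_1,V_2$ say, and the hypothesis holds for sets on opposite sides of $F$. There is a vertex cover $A_1\cup A_2$ with $A_i\subseteq V_i$, $|A_i|=a_i$ and $a_1+a_2\le k$. Assume $a_1\ge a_2$, so that $a_1^2+a_2^2\le ka_1$. Then
\begin{align*}
e(F)&=e(A_1,V_2)+e(A_2,V_1\setminus A_1)\\
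&\le\beta\bigl((a_1^2+a_2^2)/k+|V_2|+|V_1|-a_1\bigr)+2E\le\beta|F|+2E.\qedhere
\end{align*}
\end{proof}

\noindent
{\bf Quadrilaterals:} \quad In a $C_4$-free graph, two vertices of $X$ have at most one common neighbor in $Y$. Counting such pairs and applying the Cauchy--Schwarz inequality gives the familiar bound
\begin{equation}\label{eq:kst}
e(X,Y)\le|X|\sqrt{|Y|}+|Y|
\end{equation}
for all sets $X,Y$. Since $|X|\sqrt{|Y|}\le\frac12\sqrt k\,(|X|^2/k+|Y|)$, Lemma~\ref{cover} gives $d_k^*(4)\le\sqrt k+2$. Also $d_k^*(4)\ge d_k(4)\sim\sqrt k$ by~\cite{Brown,ERS}. Part (a) now follows from Theorem~\ref{main}.

\bigskip

\noindent
{\bf Hexagons:} \quad A $C_6$-free bipartite graph with parts of sizes $a$ and $b$ has $O((ab)^{2/3}+a+b)$ edges~\cite{FNV}. The sharp leading constant $2^{1/3}$ is also found in~\cite{FNV}. We need it for sets which may overlap, and we use the same method of counting paths of length three.

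\begin{lemma}\label{hex}
In an $n$-vertex $C_6$-free graph, all sets $X,Y$ satisfy
\[ e(X,Y)\le2^{1/3}(|X||Y|)^{2/3}+o(n^{4/3}). \]
\end{lemma}

\begin{proof}
Put $\Delta=n^{2/5}$. By the quoted bound the graph has $O(n^{4/3})$ edges, so $o(n)$ vertices have degree greater than $\Delta$. By the same bound these vertices meet $o(n^{4/3})$ edges, which we delete. We show that after discarding $O(n\Delta^2)$ walks $xaby$ of length three, at most two remain for each ordered pair $(x,y)$.

Discard the at most $3n\Delta^2$ walks which are not paths. As there is no hexagon, the middle edges of the paths of length three with given ends pairwise intersect, so they form a star or a triangle. Call two distinct vertices {\em rich} if they have at least three common neighbors. Given an edge $uw$, each $v\in N(w)$ for which $u,v$ are rich lies in two different middle edges of paths from $w$ to $u$. So there are at most three such $v$. We can therefore discard the at most $6n\Delta^2$ paths $xaby$ in which $x,b$ or $a,y$ are rich.

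For fixed $(x,y)$, each vertex now occurs at most twice as $a$ and at most twice as $b$, so at most eight paths remain. Discard them for the at most $n\Delta^2$ pairs $(x,y)$ with a common neighbor. For any other pair no vertex occurs in both roles. The middle edges then form a star whose center always has the same role, and at most two paths remain.

The number of walks of length three from $X$ to $Y$ is thus at most $2|X||Y|+O(n^{9/5})$. It is at least the sum of $|N(b)\cap Y||N(a)\cap X|$ over adjacent pairs $(b,a)\in X\times Y$. Over these pairs the reciprocals of the two factors sum to at most $|X|$ and $|Y|$, respectively. By H\"older's inequality the number of walks is at least $e(X,Y)^3/(|X||Y|)$, and the lemma follows.
\end{proof}

Taking $X$ and $Y$ to be the whole vertex set gives the bound on $d_k(6)$ in (b). Next, fix $\alpha>0$. By Lemma~\ref{small}, in bounding $d_k^*(6)$ we lose only a factor $1-\alpha$ by considering graphs with at most $9k/\alpha$ vertices. The inequality of arithmetic and geometric means gives
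\[ 2^{1/3}(|X||Y|)^{2/3}\le\tfrac23k^{1/3}\bigl(|X|^2/k+|Y|/2+|Y|/2\bigr). \]
Applying Lemmas~\ref{cover} and~\ref{hex}, and then letting $\alpha\to0$, we get $d_k^*(6)\le(\frac43+o(1))k^{1/3}$.

For the lower bound let $k$ be odd, and let $q$ be the largest prime with $m=q^3+q^2+q+1\le k$, so that $q\sim k^{1/3}$. There is a $(q+1)$-regular bipartite graph of girth eight with $m$ vertices in each part~\cite{Benson}. As in~\cite{FNV}, replace each vertex in one part by two copies with the same neighborhood. A hexagon in the new graph would use copies of two or three different vertices of this part, and would yield a quadrilateral or a hexagon in the original graph. So the new graph is $C_6$-free. It is bipartite with a part of size $m\le k$, hence $k$-thin, and its average degree is $4(q+1)/3$. With Theorem~\ref{main}, this proves (b).

\bigskip

\noindent
{\bf General lengths:} \quad Part (c) follows from \eqref{eq:long} and $c_k(\ell)\ge\ell-2$. For (d), write $d=d_k(\ell)$. A $C_\ell$-free graph with at most $2k$ vertices has average degree at most $(2+o(1))d$. To see this, take disjoint copies and isolated vertices if it has fewer than $k$ vertices, and a random set of $k$ vertices otherwise.

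Now let $H$ be $k$-thin and $C_\ell$-free with $|H|>2k$. It has a vertex cover $A$ with $|A|\le k$: if $\nu^*(H)\le k/2$, take the vertices of a maximal matching. Put $B=V(H)\setminus A$. If $A'\subseteq A$ and $|A'|\le\lceil k/2\rceil$, adding $k-|A'|$ random vertices of $B$ to $A'$ shows that $e(A',B)\le(1+o(1))d|B|$. Two such sets cover $A$, so $e(H)\le(1+o(1))d(|A|+2|B|)$. Hence $d_k^*(\ell)\le(4+o(1))d$, and (d) follows. \qed

\section{Proof of Theorem \ref{exact}}

We find a dense subgraph with about $k$ vertices in a minimal counterexample, enlarge it as far as possible, and then find a second one outside it. A strategy of this kind is used for nearly complete bipartite subgraphs in~\cite{MMPS}. Throughout, $k$ is even and large in terms of all other constants.

A graph is {\em $s$-joined} if there is an edge between any two disjoint sets of at least $s$ vertices. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved that there is a constant $C\ge2$ with the following property: a graph on $n\ge3$ vertices is Hamiltonian if it is $n/(2C)$-joined and $|N(X)\setminus X|\ge C|X|$ whenever $|X|<n/(2C)$.

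\begin{lemma}\label{ham}
For every $\eta>0$ there is $\beta>0$ such that every $\beta k$-joined $C_4$-free graph with $k+4$ vertices and minimum degree at least $\eta\sqrt k$ is Hamiltonian.
\end{lemma}

\begin{proof}
Put $\beta=\min\{\eta^2/(4C+4),1/(2C)\}$ and $n=k+4$. The graph is $n/(2C)$-joined. If $0<|X|\le\beta k$, then \eqref{eq:kst} with $Y=N(X)$ gives
\[ |N(X)|\ge\min\{\eta^2k/4,\ \eta\sqrt k\,|X|/2\}\ge(C+1)|X|. \]
If $\beta k<|X|<n/(2C)$, then $|N(X)\setminus X|\ge n-|X|-\beta k\ge n/2\ge C|X|$.
\end{proof}

A {\em $\beta$-core} is a $\beta k$-joined $C_4$-free graph with between $(1-\beta)k$ and $k$ vertices and minimum degree at least $\sqrt k/3$.

\begin{lemma}\label{core}
For every $\beta>0$ there is $0<\xi<1$ such that every graph with average degree at least $(1-\xi)\sqrt k$ and no cycle of length $4$ mod $k$ contains a $\beta$-core.
\end{lemma}

\begin{proof}
Let $\xi$ be small in terms of $\beta$. Lemma~\ref{thin} gives a subgraph $H$ with $\nu^*(H)\le k/2$ and $d(H)\ge(1-2\xi)\sqrt k$. Put $n=|H|$. The double cover of $H$ has a vertex cover of size at most $k$. Applying \eqref{eq:kst} to its two sides gives $n\,d(H)\le k\sqrt n+2n$, so $n\le(1+O(\xi))k$.

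Let $F$ have the largest average degree among subgraphs of $H$ with at most $k$ vertices, and put $V=V(F)$ and $m=|V|$. By averaging, $d(F)\ge(1-O(\xi))\sqrt k$. As $F$ is balanced, its minimum degree is at least $\sqrt k/3$. By \eqref{eq:kst}, $d(F)\le\sqrt m+1$, so $m\ge(1-\beta)k$. Finally, if disjoint sets $X,Y\subseteq V$ of size at least $\beta k$ had no edge between them, then \eqref{eq:kst} would give
\[ m\,d(F)=e(X,V\setminus Y)+e(V\setminus X,V)\le(1-\beta^2/2)m^{3/2}+2m, \]
contradicting the lower bound on $d(F)$.
\end{proof}

\begin{lemma}\label{flex}
Let $\beta_0=10^{-3}$. In a $\beta_0$-core, any two distinct vertices $x,y$ are joined by paths of all lengths between $6$ and $0.9k$.
\end{lemma}

\begin{proof}
Put $s=\lceil\sqrt{\beta_0k}\rceil$. Greedily construct disjoint trees of height two rooted at $x$ and $y$, in which each non-leaf vertex has $s$ children. When choosing the children of a vertex, at most $2s+3$ of its neighbors are already taken, since it has at most one common neighbor with each other non-leaf vertex. As $3s+3\le\sqrt k/3$, the construction succeeds.

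The trees have at most $3\beta_0k$ vertices in total, and each has at least $\beta_0k$ leaves. All but at most $2\beta_0k$ of the other vertices are adjacent to a leaf of each tree. Run depth first search on these vertices until $|S|=|U|$. Then $|S|<\beta_0k$, so the stack is a path with at least $(1-8\beta_0)k$ vertices. Its first $j$ vertices extend through the trees to a path of length $j+5$ from $x$ to $y$.
\end{proof}

\noindent
{\bf The formula:} \quad Let $c$ be the maximum in Theorem~\ref{exact}, so that $c\ge d_k(4)=(1+o(1))\sqrt k$. Gluing copies of a maximizing graph at one vertex gives arbitrarily large $n$-vertex graphs with $c(n-1)/2$ edges and no cycle of length $4$ mod $k$. Hence $c_k(4)\ge c$.

Suppose that some graph $G$ with no such cycle has more than $c(|G|-1)/2$ edges, and take one with $n=|G|$ minimum. Then $n\ge k+4$. Also $G$ is $2$-connected, since otherwise it is the union of two smaller graphs whose orders sum to at most $n+1$. Take $\xi$ from Lemma~\ref{core} for $\beta_0$, put $\eta=\xi/3$, and take $\beta\le\beta_0$ as in Lemma~\ref{ham}. Since $d(G)\ge(1-o(1))\sqrt k$, the graph $G$ contains a $(\beta/3)$-core $F$.

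Start with $Z=V(F)$, and repeatedly add a vertex having at least $\eta\sqrt k$ neighbors in the current set $Z$. If $|Z|$ reached $k+4$, at most $\beta k/3+4\le2\beta k/3$ vertices would have been added. Then $G[Z]$ would be $\beta k$-joined, and Lemma~\ref{ham} would give a cycle of length $k+4$. So the process stops with $|Z|\le k+3$. Now $e(G[Z])\le c(|Z|-1)/2$, and therefore
\[ e(G-Z)>(c/2-\eta\sqrt k)(n-|Z|). \]
Thus $d(G-Z)\ge(1-\xi)\sqrt k$, and $G-Z$ contains a $\beta_0$-core $F'$. By $2$-connectivity there are two disjoint paths from $F$ to $F'$ with interiors outside both. Applying Lemma~\ref{flex} to their ends in $F$ and in $F'$ gives cycles of more than $k$ consecutive lengths, a contradiction. This proves the edge bound, and so $c_k(4)=c$.

\bigskip

\noindent
{\bf Projective planes:} \quad Let $k=q^2+q-2$. F\"uredi~\cite{Fur} proved that $\ex(q^2+q+1,C_4)=q(q+1)^2/2$ for prime powers $q>13$, so the term $m=k+3$ in the maximum equals $q+1$. It remains to rule out a $C_4$-free graph with $m\le q^2+q$ vertices and $e$ edges, where $2e\ge(q+1)(m-1)+1$. Such a graph has $m\ge q+2$. Let $v$ be a vertex of maximum degree $\Delta$.

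Suppose that $\Delta\ge q+2$. Following F\"uredi, we count pairs outside $N(v)$. Put $s=m-\Delta\le q^2-2$, and for $u\ne v$ put $a_u=|N(u)\setminus N(v)|\ge\deg(u)-1$. Then $\sum a_u\ge q(m-1)-(\Delta-1)$. Every integer $a$ satisfies $a(a-1)\ge2(q-1)a-q(q-1)$, so
\[ s(s-1)\ge\sum_{u\ne v}a_u(a_u-1)\ge q(q-1)s+(q-1)(q-2)(\Delta-1). \]
This gives $s(s-1-q^2+q)\ge(q^2-1)(q-2)$, whereas the left side is at most $(q^2-2)(q-3)$.

So $\Delta\le q+1$. The numbers $g(u)=q+1-\deg(u)$ are non-negative and sum to at most $q$, so at least $m-q$ vertices $w$ have degree $q+1$. The number of paths of length two starting at such a vertex is $q^2+q-\sum_{u\in N(w)}g(u)$, and this is at most $m-1$. Summing over $w$,
\[ (m-q)(q^2+q+1-m)\le\sum_ug(u)\deg(u)\le q^2. \]
The two factors on the left are positive integers with sum $q^2+1$, and the first is at least two. Hence $m=q^2+q$ and equality holds throughout. Now $2e=(q+1)m-q$, so $q$ is even. But each such $w$ has exactly one common neighbor with every other vertex, so $N(w)$ induces a perfect matching and $q+1$ is even. This contradiction completes the proof. \qed

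\section{Concluding remarks}

$\bullet$ By Theorem~\ref{main}, the relation $c_k(\ell)\sim d_k(\ell)$ for even $\ell$ is equivalent to $d_k^*(\ell)\sim d_k(\ell)$, a statement about the single forbidden cycle $C_\ell$. We have not decided it for $\ell=6$ with $k$ even, or for fixed even $\ell\ge8$. The difficulty is to compare unbalanced $C_\ell$-free graphs with extremal ones when the asymptotic value of $\ex(k,C_\ell)$ is unknown.

\medskip

$\bullet$ Theorem~\ref{consec} applies to every class of graphs closed under taking subgraphs. For example, together with $d_k^*(4)\le\sqrt k+2$ it shows that a $C_4$-free graph of average degree $d$ has cycles of $(\frac12-o(1))d^2$ consecutive even lengths. Extremal $C_4$-free graphs show that the constant $\frac12$ is best possible.

\medskip

$\bullet$ Liu, Yu and Zeng~\cite{LYZ} showed that $c_k(\ell)=\Theta(\ell)$ already for even $\ell$ with $(4+\eps)\log k/\log\log k\le\ell\le k$. Corollary~\ref{cor}(c) identifies the constant only when $\ell/\log k\to\infty$. It would be interesting to know whether $c_k(\ell)\sim\ell$ as soon as $\ell\log\log k/\log k\to\infty$.

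\medskip

$\bullet$ We have no exact formula for $c_k(4)$ when $k$ is odd. In that case bipartite blocks with about $2k$ vertices have asymptotically the same density as the blocks in Theorem~\ref{exact}, and the two kinds have to be compared.

\end{document}
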